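\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathfrak L}
\newcommand{\Wb}{\overline W}
\newcommand{\cotimes}{\,\widehat\otimes\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\id}{id}

\title{Quillen's equivalence beyond nilpotent spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The model and realization functors of Buijs, F\'elix, Murillo and Tanr\'e are inverse equivalences on nilpotent objects. We show that they are inverse equivalences on a much larger class. Every connected complete differential graded Lie algebra embeds, functorially and injectively in homology, in one which is the Lie model of its own realization.

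In particular, there are $\Q$-complete spaces, in the sense of Bousfield and Kan, which are not nilpotent. One of them is the completion of a countable aspherical complex, and its fundamental group contains the Malcev completion of every finitely generated group. The proofs rest on a criterion that derives the completeness of a congruence subgroup from the continuity of algebraic $K$-theory.
\end{abstract}

\section*{Introduction}

Quillen \cite{Qu} proved that simply connected rational homotopy types are classified by differential graded Lie algebras. In order to remove the hypothesis on the fundamental group, Buijs, F\'elix, Murillo and Tanr\'e \cite{BFMT15,BFMT20} attached a complete differential graded Lie algebra (cdgl) to every simplicial set. In the connected case their construction is a Quillen adjunction
$$
\LL\colon \mathbf{sSet}_0\rightleftarrows \mathbf{cdgl}_0\colon\langle\,\cdot\,\rangle
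$$
between reduced simplicial sets and non-negatively graded cdgl's. Quillen's theorem, however, is an equivalence and not only an adjunction. How far does the equivalence extend?

F\'elix, Fuentes and Murillo \cite{FFM24} showed that the unit $X\to\langle\LL X\rangle$ is the Bousfield--Kan completion $X\to\Q_\infty X$. Recall that $X$ is \emph{$\Q$-complete} if this map is a weak equivalence, and \emph{$\Q$-good} if it is a rational homology equivalence. Let us call a cdgl $L$ \emph{reflexive} if the counit $\LL\langle L\rangle\to L$ is a quasi-isomorphism. The adjunction then restricts to an equivalence of homotopy categories between $\Q$-complete spaces and reflexive cdgl's, and to no larger one. Nilpotent rational spaces and homologically nilpotent cdgl's belong to these classes \cite[Theorem 0.5]{FFM24}. The question is whether anything else does.

The available evidence suggests that nothing does. The classical $\Q$-good spaces are the nilpotent ones, those with $H_1(X;\Q)=0$ \cite{BK}, and the virtually nilpotent ones \cite{DDK}. In these cases, and in all others known to us, the completion is nilpotent. On the other hand, the simplest spaces with non-nilpotent completion are not $\Q$-good. Ivanov and Mikhailov \cite{IM} proved this for $S^1\vee S^1$. Golub \cite{Go} has just proved it for every wedge $X\vee Y$ with $H_1(X;\Q)\neq0$ and $\widetilde H_*(Y;\Q)\ne0$. In both results the completion acquires uncountably many new homology classes.

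We prove that non-nilpotent $\Q$-complete spaces do exist.

\vspace{3mm}\noindent{\bf Theorem A.}
{\sl There is a countable aspherical complex $X$ which is $\Q$-good and whose completion is an Eilenberg--Mac Lane space $K(\Gamma,1)$, where $\Gamma$ contains the Malcev completion of every finitely generated group. In particular, $K(\Gamma,1)$ is $\Q$-complete and not nilpotent.}
\vspace{3mm}

The group is $\Gamma=1+tC[[t]]$, for an explicit countable algebra $C$. It has the cardinality of the continuum and contains the completed free groups of \cite{IM}, and yet its rational homology is countable.

The phenomenon is not confined to one example. Reflexive cdgl's are plentiful enough to contain all the others.

\vspace{3mm}\noindent{\bf Theorem B.}
{\sl There are a functor $\Theta\colon\mathbf{cdgl}_0\to\mathbf{cdgl}_0$ and a natural morphism $\iota\colon L\to\Theta L$ such that, for every $L$:
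\begin{enumerate}
\item[(i)] $\iota$ has a natural retraction as a map of chain complexes, so that it is injective and injective in homology;
\item[(ii)] $\Theta L$ is reflexive, and $\langle\Theta L\rangle$ is $\Q$-complete.
\end{enumerate}}
\vspace{1mm}

Thus reflexivity implies no property of the Lie algebra $H(L)$ that is inherited by subalgebras, beyond those which hold for all connected cdgl's. In terms of spaces, recall that $H_{n-1}(\LL X)\cong\pi_n(\Q_\infty X)$. We obtain:

\vspace{3mm}\noindent{\bf Theorem C.}
{\sl Every reduced simplicial set $X$ is contained in a $\Q$-good reduced simplicial set $X'$ such that $H(\LL X)\to H(\LL X')$ is injective. If $X$ is countable, $X'$ can be chosen countable.}
\vspace{3mm}

All three theorems come from a criterion which relates completeness to algebraic $K$-theory.

\vspace{3mm}\noindent{\bf Theorem D.}
{\sl Let $A$ be a $\Q$-algebra with $A\cong A^2$ as right modules, and let $t$ be a central non-zero-divisor in its Jacobson radical. Put $\Gamma_n=1+t^nA$. The following are equivalent:
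\begin{enumerate}
\item[(i)] $K_q(A)\otimes\Q\to\{K_q(A/t^nA)\otimes\Q\}_n$ is a pro-isomorphism for all $q\ge1$;
\item[(ii)] the tower $\{H_q(\Gamma_n;\Q)\}_n$ is pro-zero for all $q\geq1$.
\end{enumerate}
When they hold, $\Q_\infty B\Gamma_1\simeq B(\varprojlim_n\Gamma_1/\Gamma_n)$. If moreover $A$ is $t$-adically complete, then $B\Gamma_1$ is $\Q$-complete.}
\vspace{3mm}

Condition (i) holds trivially when an Eilenberg swindle annihilates the $K$-theory of $A$ and of its quotients. The functor $\Theta$ embeds a cdgl in a differential graded algebra of this kind.

Several ingredients are borrowed. Infinite sum rings and the vanishing of their $K$-theory are due to Karoubi and Wagoner \cite{Wa}. The use of central scalars to compute the homology of affine groups goes back to Quillen and to Nesterenko and Suslin \cite{NS}. Its role in the study of congruence subgroups is that of Suslin and Wodzicki \cite{SW}. The complex used in Lemma~\ref{corners} is of a type that is standard in homological stability \cite{Ch}.

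The closest results to Theorem D concern the stable groups $\GL(t^nA)$ and stability towards them: see Geisser and Hesselholt \cite{GH}, Iwasa \cite{Iw} and, for $p$-adic rings, Calegari \cite{Ca}. The stable group is not complete, so we need a statement about $1+tA$ itself, and we give a direct proof. We have not found the application to Bousfield--Kan completion in the literature.

The results have two limits. We do not classify the $\Q$-complete spaces. Also, our non-nilpotent examples have infinite first Betti number, and we make no claim about spaces with finite Betti numbers.

\vspace{3mm}
Section~\ref{prelim} collects what we use about towers and about the realization functor. Section~\ref{congr} proves Theorem D. In Section~\ref{spaces} we apply it to infinite sum rings and prove Theorem A. Section~\ref{envelope} contains the construction of $\Theta$ and the proofs of Theorems B and C.

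\section{Towers and complete Lie algebras}\label{prelim}

Vector spaces, tensor products and homology are taken over $\Q$. Algebras are associative and unital.

A tower of vector spaces $\{V_n\}_{n\ge1}$ is \emph{pro-zero} if, for each $n$, the map $V_m\to V_n$ vanishes for some $m\geq n$. A map of towers is a \emph{pro-isomorphism} if its kernel and cokernel are pro-zero. Pro-zero towers are closed under subobjects, quotients and extensions. They can therefore be neglected in a tower of exact sequences, or of first quadrant spectral sequences. A vector space is regarded as a constant tower.

Let $X$ be a connected pointed space. A \emph{$\Q$-tower} for $X$ is a map $X\to\{X_n\}$ to a tower of fibrations of nilpotent rational spaces such that $H_q(X)\to\{H_q(X_n)\}$ is a pro-isomorphism for every $q$. We use the tower lemma of Bousfield and Kan.

\begin{proposition}\label{tower}{\rm\cite[III.6.4]{BK}}
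If $X\to\{X_n\}$ is a $\Q$-tower, then $X\to\varprojlim_nX_n$ is weakly equivalent to the completion $X\to\Q_\infty X$.
\end{proposition}

We also recall that $\Q_\infty$ takes rational homology equivalences to weak equivalences \cite[I.5.5]{BK}. Hence a space is $\Q$-good as soon as it has a rational homology equivalence to a $\Q$-complete space.

A \emph{cdgl} is a differential graded Lie algebra $L$ with a filtration by differential ideals $L=F^1L\supset F^2L\supset\cdots$, such that $[F^pL,F^qL]\subset F^{p+q}L$ and $L=\varprojlim_nL/F^nL$. Morphisms preserve the filtrations. The cdgl is \emph{connected} if $L_{<0}=0$. In that case there are natural isomorphisms \cite{BFMT15,BFMT20}
\begin{equation}\label{homotopy}
\pi_n\langle L\rangle\cong H_{n-1}(L),\qquad n\geq1 .
\end{equation}
For a reduced simplicial set $X$, we denote by $\LL X$ the quotient of the model of \cite{BFMT15} by the ideal generated by the vertex. It is the completed free Lie algebra on the desuspensions of the non-degenerate simplices of positive dimension, filtered by bracket length.

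\begin{theorem}\label{unit}{\rm\cite[Theorem 0.1]{FFM24}}
For every reduced simplicial set $X$, the unit $\eta\colon X\to\langle\LL X\rangle$ is weakly equivalent to the completion $X\to\Q_\infty X$.
\end{theorem}

This theorem is used only to translate between spaces and Lie algebras. Theorems A and D do not depend on it.

\begin{lemma}\label{reflexive}
A connected cdgl $L$ is reflexive if and only if $\langle L\rangle$ is $\Q$-complete.
\end{lemma}

\begin{proof}
Let $\varepsilon$ be the counit. The composite
$$\langle L\rangle\xrightarrow{\ \eta\ }\langle\LL\langle L\rangle\rangle\xrightarrow{\ \langle\varepsilon\rangle\ }\langle L\rangle$$
is the identity, so $\eta$ is a weak equivalence if and only if $\langle\varepsilon\rangle$ is. Now apply Theorem~\ref{unit} and (\ref{homotopy}).
\end{proof}

We shall need to write $\langle L\rangle$ as a classifying space. Let $\Omega_p$ be the algebra of polynomial forms on the $p$-simplex, with $j$-forms in degree $-j$, and put
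$$\Omega_p\cotimes L=\varprojlim_n\,\Omega_p\otimes L/F^nL .$$
The cycles of degree zero of $\Omega_p\cotimes L$ form a group $\mathcal Z_p(L)$ under the Baker--Campbell--Hausdorff product. As $p$ varies we get a simplicial group $\mathcal Z(L)$. The next lemma is known, see \cite{Be} for the nilpotent case, and we include the argument.

\begin{lemma}\label{deloop}
For every connected cdgl $L$, the space $\langle L\rangle$ is weakly equivalent to the classifying space $\Wb\mathcal Z(L)$.
\end{lemma}

\begin{proof}
The space $\langle L\rangle$ is weakly equivalent to the simplicial set $\MC(\Omega_\bullet\cotimes L)$ of Maurer--Cartan elements \cite[Chapter 11]{BFMT20}. The simplicial group $\mathcal E=(\Omega_\bullet\cotimes L)_0$ acts on the latter by the gauge action. The stabilizer of $0$ is $\mathcal Z(L)$.

The action is transitive in each simplicial degree. Indeed, a Maurer--Cartan element of filtration $n$ gives a cycle of degree $-1$ in $\Omega_p\otimes F^nL/F^{n+1}L$. This complex has no homology in degree $-1$, since $L$ is connected. Hence a gauge transformation of filtration $n$ moves the element into filtration $n+1$. The infinite product of these transformations converges and moves it to $0$.

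As a simplicial vector space, $\mathcal E$ is isomorphic to $\prod_n(\Omega_\bullet\otimes F^nL/F^{n+1}L)_0$. It is contractible, because the simplicial vector space of $j$-forms is contractible for every $j\geq0$. Therefore $\MC(\Omega_\bullet\cotimes L)=\mathcal E/\mathcal Z(L)$ is a classifying space for $\mathcal Z(L)$.
\end{proof}

\section{Congruence subgroups and the continuity of $K$-theory}\label{congr}

In this section $A$ and $t$ are as in Theorem D. Let $P$ be a finitely generated free right $A$-module. Since $t$ lies in the Jacobson radical,
$$G_n(P)=1+t^n\End(P),\qquad n\geq1,$$
is a group. We write $\GL(t^nA)=\bigcup_rG_n(A^r)$. If $P\ne0$, then $P\cong A$, and so
\begin{equation}\label{iso}
\{G_n(P)\}_n\cong\{\Gamma_n\}_n
\end{equation}
as towers of groups. This makes all our estimates independent of the rank of $P$.

The first step is to show that affine groups have the same homology as their linear parts, up to pro-isomorphism.

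\begin{lemma}\label{affine}
Let $P$ and $Q$ be finitely generated free modules, and let $M$ be either $\Hom(P,Q)$ or $\Hom(Q,P)$. For every $q$, the projection induces a pro-isomorphism
$$\{H_q(t^nM\rtimes G_n(P))\}_n\longrightarrow\{H_q(G_n(P))\}_n .$$
\end{lemma}

\begin{proof}
Write $G_n=G_n(P)$ and $M_n=t^nM$. The homology $H_j(M_n)=\Lambda^jM_n$ is a natural direct summand of $M_n^{\otimes j}$. By the Hochschild--Serre spectral sequence it is enough to show that
\begin{equation}\label{zero}
H_p(G_{2n};M_{2n}^{\otimes j})\longrightarrow H_p(G_n;M_n^{\otimes j})
\end{equation}
is zero for all $p\geq0$ and $j\geq1$.

Let $t_i$ denote multiplication by $t$ on the $i$-th factor of $M_n^{\otimes j}$. It commutes with $G_n$, and hence acts on $H_p(G_n;M_n^{\otimes j})$. For $\lambda\in\Q$, the scalar $1+\lambda t^n$ and its inverse are central elements of $G_n$. One of them acts on $M_n$ as multiplication by $1+\lambda t^n$. Central elements act trivially on group homology, so
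$$\prod_{i=1}^j(1+\lambda t_i^n)-1=0\quad\text{on }H_p(G_n;M_n^{\otimes j})$$
for every $\lambda\in\Q$. The left side is a polynomial in $\lambda$, and all its coefficients must vanish. The coefficient of $\lambda^j$ is $(t_1\cdots t_j)^n$.

Since $t$ is not a zero-divisor, division by $t^n$ is an isomorphism of $G_n$-modules $M_{2n}\cong M_n$. The inclusion $M_{2n}^{\otimes j}\to M_n^{\otimes j}$ is the tensor power of this isomorphism followed by $(t_1\cdots t_j)^n$. Hence (\ref{zero}) is zero.
\end{proof}

The group $\GL(A)$ acts on $\GL(t^nA)$ by conjugation. We show next that the action on homology is trivial in the tower.

\begin{lemma}\label{trivial}
Given $q$ and $n$, there is $m\geq n$ such that the image of
$$H_q(\GL(t^mA))\longrightarrow H_q(\GL(t^nA))$$
is fixed pointwise by $\GL(A)$.
\end{lemma}

\begin{proof}
Let $P=A$. Maps $\alpha\colon P\to P\oplus P$ and $\beta\colon P\oplus P\to P$ with $\beta\alpha=\id$ define homomorphisms
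$$i_{\alpha,\beta}\colon G_n(P)\longrightarrow G_n(P\oplus P),\qquad g\longmapsto1+\alpha(g-1)\beta .$$
Call two such pairs equivalent if, for each $n$, they induce the same map $H_q(G_m(P))\to H_q(G_n(P\oplus P))$ for $m$ large. We only consider pairs with $\ker\beta\cong P$.

The pairs $(\alpha,\beta)$ and $(\alpha,\beta')$ are equivalent. Indeed, both homomorphisms take values in the subgroup
$$\{1+\alpha\phi\mid\phi\in t^n\Hom(P\oplus P,P)\}\cong t^n\Hom(\ker\beta,P)\rtimes G_n(P),$$
and both are sections of its projection $1+\alpha\phi\mapsto1+\phi\alpha$. By Lemma~\ref{affine}, this projection is a pro-isomorphism in homology. In the same way, using the subgroup
$$\{1+\psi\beta\mid\psi\in t^n\Hom(P,P\oplus P)\}\cong t^n\Hom(P,\ker\beta)\rtimes G_n(P),$$
we see that $(\alpha,\beta)$ and $(\alpha',\beta)$ are equivalent.

Let $\alpha_1,\alpha_2$ be the two inclusions and $\beta_1,\beta_2$ the two projections. Then
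$$(\alpha_1,\beta_1)\sim(\alpha_1+\alpha_2,\beta_1)\sim(\alpha_1+\alpha_2,\beta_2)\sim(\alpha_2,\beta_2).$$
So there is $m$ such that $g\mapsto g\oplus1$ and $g\mapsto1\oplus g$ induce the same map
$$H_q(G_m(P))\longrightarrow H_q(G_n(P\oplus P)).$$
Because $A^r\cong A$, this holds for $P=A^r$ with the same $m$, for every $r\geq1$.

Now take $x\in H_q(\GL(t^mA))$ and $u\in\GL(A)$. For $r$ large, $x$ comes from $G_m(A^r)$ and $u\in\GL_r(A)$. The image of $x$ in $H_q(G_n(A^r\oplus A^r))$ then comes from the subgroup $1\oplus G_m(A^r)$, which commutes with $u\oplus1$. Hence it is fixed by $u$.
\end{proof}

The last lemma will let us pass from the stable group back to $\Gamma_n$.

\begin{lemma}\label{corners}
Let $q\geq1$, and suppose that $\{H_j(\Gamma_n)\}_n$ is pro-zero for $0<j<q$. Let $P$ be free with basis $e_1,\dots,e_r$, where $r=q+2$, and let $P_i$ be the submodule spanned by the $e_k$ with $k\neq i$. Then the map of towers
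$$\Bigl\{\bigoplus_{i=1}^rH_q(G_n(P_i))\Bigr\}_n\longrightarrow\{H_q(G_n(P))\}_n$$
has pro-zero cokernel.
\end{lemma}

\begin{proof}
Let $Y_n$ be the join of the $r$ discrete sets $e_i+t^nP$. It is a $q$-connected simplicial complex on which $G_n(P)$ acts. Hence the equivariant homology of $Y_n$ in degree $q$ is $H_q(G_n(P))$.

The \emph{type} of a simplex is the set $S\subset\{1,\dots,r\}$ of factors of the join which it meets. The action preserves types. It is transitive on the simplices of each type, because every matrix congruent to the identity modulo $t^n$ belongs to $G_n(P)$. Let $P_S$ be the span of the $e_k$ with $k\notin S$, and $Q_S$ the span of the $e_k$ with $k\in S$. The stabilizer of the simplex $(e_i)_{i\in S}$ is
$$G_n^S=t^n\Hom(P_S,Q_S)\rtimes G_n(P_S),$$
and it fixes this simplex pointwise. The inclusions $Y_{n+1}\subset Y_n$ give a tower of spectral sequences
$$E^1_{p,j}=\bigoplus_{|S|=p+1}H_j(G_n^S),$$
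converging to the equivariant homology.

The row $j=0$ is the chain complex of a simplex, so $E^2_{q,0}=0$. The rows $0<j<q$ are pro-zero by Lemma~\ref{affine}, the isomorphism (\ref{iso}) and the hypothesis. It follows that
$$E^1_{0,q}=\bigoplus_iH_q(G_n^{\{i\}})\longrightarrow H_q(G_n(P))$$
has pro-zero cokernel. Finally, the inclusion $G_n(P_i)\subset G_n^{\{i\}}$ is a pro-isomorphism in homology, again by Lemma~\ref{affine}.
\end{proof}

\begin{proof}[Proof of Theorem D]
For any ring $R$, the Milnor--Moore theorem applied to $B\GL(R)^+$ identifies $H_*(\GL(R))$, naturally in $R$, with the free graded commutative algebra on $K_{>0}(R)\otimes\Q$. It also identifies $K_{>0}(R)\otimes\Q$ with the primitive elements. Tensor products, symmetric powers and kernels preserve pro-isomorphisms. Therefore (i) is equivalent to:

\begin{enumerate}
\item[(i$'$)] $H_q(\GL(A))\to\{H_q(\GL(A/t^nA))\}_n$ is a pro-isomorphism for all $q$.
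\end{enumerate}

As $t$ lies in the Jacobson radical, we have a tower of exact sequences
\begin{equation}\label{ext}
1\longrightarrow\GL(t^nA)\longrightarrow\GL(A)\longrightarrow\GL(A/t^nA)\longrightarrow1 .
\end{equation}
By (\ref{iso}), if $H_j(\Gamma_m)\to H_j(\Gamma_n)$ is zero, then so is $H_j(G_m(A^r))\to H_j(G_n(A^r))$ for every $r$. Passing to the union gives the implication
\begin{equation}\label{stable}
\{H_j(\Gamma_n)\}_n\text{ is pro-zero}\ \Longrightarrow\ \{H_j(\GL(t^nA))\}_n\text{ is pro-zero}.
\end{equation}
The Hochschild--Serre spectral sequence of (\ref{ext}) now shows that (ii) implies (i$'$).

Assume (i$'$). We prove (ii) by induction on $q$, so suppose it known in degrees $0<j<q$. By (\ref{stable}), the rows $0<j<q$ of the spectral sequence of (\ref{ext}) are pro-zero. Modulo pro-zero towers we thus have an exact sequence
\begin{multline*}
H_{q+1}(\GL(A))\longrightarrow\{H_{q+1}(\GL(A/t^nA))\}\longrightarrow\{H_q(\GL(t^nA))_{\GL(A)}\}\\
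\longrightarrow H_q(\GL(A))\longrightarrow\{H_q(\GL(A/t^nA))\} .
\end{multline*}
The first and last maps are pro-isomorphisms, so the tower of coinvariants is pro-zero. The map of Lemma~\ref{trivial} is equivariant and has invariant image, so it factors through the coinvariants of its source. Hence $\{H_q(\GL(t^nA))\}_n$ is pro-zero.

Given $n$, choose $m$ such that $H_q(\GL(t^mA))\to H_q(\GL(t^nA))$ is zero. In the notation of Lemma~\ref{corners}, every class of $H_q(G_m(P_i))$ then vanishes in $H_q(G_n(P_i\oplus A^k))$ for some $k\geq1$. An isomorphism $A^k\cong e_iA$ identifies $P_i\oplus A^k$ with $P$ and is compatible with the inclusions of $P_i$. So the class already vanishes in $H_q(G_n(P))$. Together with Lemma~\ref{corners}, this shows that $\{H_q(G_n(P))\}_n$ is pro-zero. By (\ref{iso}), the induction is complete.

Finally, assume (ii). The Hochschild--Serre spectral sequences of the extensions $\Gamma_n\to\Gamma_1\to\Gamma_1/\Gamma_n$ show that
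\begin{equation}\label{cont}
H_q(\Gamma_1)\longrightarrow\{H_q(\Gamma_1/\Gamma_n)\}_n\quad\text{is a pro-isomorphism for all }q .
\end{equation}
The group $\Gamma_1/\Gamma_n$ has a finite central series whose quotients $\Gamma_k/\Gamma_{k+1}\cong A/tA$ are rational vector spaces. Hence $B\Gamma_1\to\{B(\Gamma_1/\Gamma_n)\}$ is a $\Q$-tower, and Proposition~\ref{tower} gives the last two assertions.
\end{proof}

\section{Non-nilpotent $\Q$-complete spaces}\label{spaces}

Following Wagoner \cite{Wa}, an \emph{infinite sum ring} is a ring $R$ with elements $a_0,a_1,b_0,b_1$ and a unital ring endomorphism $x\mapsto x^\infty$ such that
\begin{equation}\label{sum}
a_ib_j=\delta_{ij},\qquad b_0a_0+b_1a_1=1,\qquad x^\infty=b_0xa_0+b_1x^\infty a_1 .
\end{equation}
The map $x\mapsto(a_0x,a_1x)$ is then an isomorphism of right modules $R\cong R^2$. The group $\GL(R)$ is acyclic \cite[\S2]{Wa}, so that $K_q(R)=0$ for $q\geq1$.

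\begin{example}\label{C}
Let $V$ be a vector space with basis $v_1,v_2,\dots$. Define $b_0v_k=v_{2k-1}$ and $b_1v_k=v_{2k}$, and let $a_0,a_1$ be the transposes of $b_0,b_1$ in this basis. For $x\in\End(V)$ put
$$x^\infty=\sum_{j\geq0}b_1^jb_0\,x\,a_0a_1^j .$$
Every positive integer is uniquely a power of $2$ times an odd number, so $V=\bigoplus_jb_1^jb_0V$. The operator $x^\infty$ acts as a copy of $x$ on each summand, and (\ref{sum}) holds. We denote by $C$ the smallest $\Q$-subalgebra of $\End(V)$ which contains $a_0,a_1,b_0,b_1$ and is stable under $x\mapsto x^\infty$. It is a countable infinite sum ring.
\end{example}

\begin{definition}
A \emph{flasque pair} $(A,t)$ consists of a $\Q$-algebra $A$ which is an infinite sum ring, and a central non-zero-divisor $t$ in the Jacobson radical of $A$ such that $t^\infty=t$.
\end{definition}

In a flasque pair each quotient $A/t^nA$ is again an infinite sum ring. Thus all the groups in condition (i) of Theorem D vanish, and (\ref{cont}) holds. We need this in a simplicial form.

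\begin{proposition}\label{simplicial}
Let $A$ be a simplicial $\Q[t]$-algebra such that $(A_p,t)$ is a flasque pair for every $p$. Consider the simplicial groups $\Gamma_n=1+t^nA$. Then:
\begin{enumerate}
\item[(i)] $\Wb\Gamma_1\to\{\Wb(\Gamma_1/\Gamma_n)\}_n$ is a $\Q$-tower.
\item[(ii)] If every $A_p$ is $t$-adically complete, then $\Wb\Gamma_1$ is $\Q$-complete.
\item[(iii)] If every $A_p/tA_p$ is countable, then $H_*(\Wb\Gamma_1)$ is countable.
\end{enumerate}
\end{proposition}

\begin{proof}
For a simplicial group $G$ there is a natural first quadrant spectral sequence
$$E^1_{p,q}=H_q(G_p)\Longrightarrow H_{p+q}(\Wb G).$$
By (\ref{cont}), the map $\Gamma_1\to\{\Gamma_1/\Gamma_n\}$ induces a pro-isomorphism on each $E^1_{p,q}$, and hence on each homology group of the classifying spaces. The simplicial group $\Gamma_1/\Gamma_n$ has a finite central series whose quotients are simplicial rational vector spaces, so $\Wb(\Gamma_1/\Gamma_n)$ is nilpotent and rational. The maps in the tower are fibrations, as they come from surjections of simplicial groups. This proves (i).

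In case (ii) we have $\Gamma_1=\varprojlim_n\Gamma_1/\Gamma_n$, and Proposition~\ref{tower} applies.

For (iii), note that a pro-isomorphism out of a constant tower is injective at all large levels. So $H_q(\Wb\Gamma_1)$ embeds in the homology of the countable simplicial set $\Wb(\Gamma_1/\Gamma_n)$ for $n$ large.
\end{proof}

\begin{proof}[Proof of Theorem A]
Extend $x\mapsto x^\infty$ coefficientwise to $C[[t]]$. Then $(C[[t]],t)$ is a flasque pair, and it is $t$-adically complete. Put $\Gamma=1+tC[[t]]$. By Proposition~\ref{simplicial}, applied to a constant simplicial algebra, $B\Gamma$ is $\Q$-complete.

Let $A'$ be the smallest subring of $C[[t]]$ with the following properties: it contains $C[t]$; it is stable under $x\mapsto x^\infty$ and under $x\mapsto(1+tx)^{-1}$; and it contains $x$ whenever it contains $tx$. Then $A'$ is countable, $(A',t)$ is a flasque pair, and $A'/t^nA'=C[t]/(t^n)$.

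Set $X=B(1+tA')$, a countable aspherical complex. Proposition~\ref{simplicial}(i) provides the same $\Q$-tower for $X$ and for $B\Gamma$. Hence $X\to B\Gamma$ is a rational homology equivalence. It follows that $X$ is $\Q$-good and that $\Q_\infty X\simeq B\Gamma$.

It remains to find the Malcev completions in $\Gamma$. By (\ref{sum}), the elements
$$E_{jk}=b_1^jb_0a_0a_1^k\in C,\qquad j,k\geq0,$$
are non-zero and satisfy $E_{jk}E_{lm}=\delta_{kl}E_{jm}$. Choose pairwise disjoint sets $I_d$ of $d$ consecutive non-negative integers, for $d\geq1$. Let $U_d$ be the group of rational upper unitriangular matrices indexed by $I_d$. The formula
$$
(u^{(d)})_{d\geq1}\longmapsto1+\sum_{d\geq1}\ \sum_{\substack{j,k\in I_d\\ j<k}}u^{(d)}_{jk}\,E_{jk}\,t^{\,d(k-j)}
$$
involves only finitely many terms for each power of $t$. It defines an injective homomorphism $\prod_dU_d\to\Gamma$.

The Malcev completion of a finitely generated group $G$ is $\varprojlim_n(G/\gamma_nG)\otimes\Q$, where $\gamma_nG$ is the lower central series. Each $(G/\gamma_nG)\otimes\Q$ is the group associated with a finite dimensional nilpotent Lie algebra. By Ado's theorem it embeds in $U_d$ for all large $d$. Hence the inverse limit embeds in $\prod_dU_d$, and so in $\Gamma$. In particular $\Gamma$ contains a free group of rank two and is not nilpotent.
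\end{proof}

\section{The reflexive envelope of a complete Lie algebra}\label{envelope}

We first transfer Proposition~\ref{simplicial} to differential graded algebras.

\begin{definition}
A \emph{complete flasque dga} is a non-negatively graded differential graded $\Q$-algebra $A$ together with:
\begin{enumerate}
\item[(1)] a central non-zero-divisor $t\in A_0$ such that $A=\varprojlim_nA/t^nA$;
\item[(2)] elements $a_0,a_1,b_0,b_1\in A_0$ and a unital dga endomorphism $x\mapsto x^\infty$, which satisfy (\ref{sum}) and $t^\infty=t$.
\end{enumerate}
\end{definition}

Elements of $A_0$ are automatically cycles. The ideal $tA$ is thus a connected cdgl, with the commutator bracket and the filtration $F^n=t^nA$.

\begin{proposition}\label{dga}
Let $A$ be a complete flasque dga. Then $\langle tA\rangle$ is $\Q$-complete and $tA$ is reflexive. If $A/tA$ is countable, then $H_*\langle tA\rangle$ is countable.
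\end{proposition}

\begin{proof}
Let $B^{(p)}=\varprojlim_n\Omega_p\otimes A/t^nA$. Choosing a complement of $tA$ in $A$ identifies $B^{(p)}$, as a graded $\Q[t]$-module, with $(\Omega_p\otimes A/tA)[[t]]$. So $B^{(p)}$ is $t$-adically complete, $t$ is not a zero-divisor in it, and $t^nB^{(p)}=\Omega_p\cotimes t^nA$.

Let $A^{(p)}\subset B^{(p)}$ be the algebra of cycles of degree zero. It is closed in the $t$-adic topology. If $t^nx$ is a cycle, then so is $x$, and hence
$$A^{(p)}\cap t^nB^{(p)}=t^nA^{(p)} .$$
It follows that $A^{(p)}$ is $t$-adically complete, and in particular that $t$ lies in its Jacobson radical. The elements $1\otimes a_i$, $1\otimes b_i$ and the endomorphism $\id\otimes(\,\cdot\,)^\infty$ make $(A^{(p)},t)$ a flasque pair. Moreover $A^{(p)}/tA^{(p)}$ embeds in $\Omega_p\otimes A/tA$, so it is countable when $A/tA$ is.

The cycles of degree zero of $\Omega_p\cotimes tA$ are the elements of $tA^{(p)}$. The exponential series therefore gives an isomorphism of simplicial groups
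$$\mathcal Z(tA)\cong1+tA^{(\bullet)} .$$
By Lemma~\ref{deloop}, $\langle tA\rangle\simeq\Wb(1+tA^{(\bullet)})$. We conclude by Proposition~\ref{simplicial} and Lemma~\ref{reflexive}.
\end{proof}

We can now define $\Theta$. Let $L$ be a connected cdgl and $U$ its enveloping algebra. For $n\geq1$, let $F^nU$ be the span of the products $x_1\cdots x_k$ with $x_i\in F^{p_i}L$ and $p_1+\dots+p_k\geq n$. For $n\leq0$ put $F^nU=U$. This is a multiplicative filtration by differential ideals. Let $t$ be a central cycle of degree zero, and form the Rees algebra
$$\widetilde U=\bigoplus_{n\in\Z}F^nU\cdot t^{-n}\subset U[t,t^{-1}] .$$
With $C$ as in Example~\ref{C}, set
$$A(L)=\varprojlim_n\ C\otimes\widetilde U/t^n\widetilde U .$$

Since $t$ is not a zero-divisor in $C\otimes\widetilde U$, it is not one in $A(L)$, and
$$A(L)/t^nA(L)=C\otimes\widetilde U/t^n\widetilde U .$$
The endomorphism $c\otimes u\mapsto c^\infty\otimes u$ is $\Q[t]$-linear and extends to $A(L)$. Together with the elements $a_i\otimes1$ and $b_i\otimes1$, it makes $A(L)$ a complete flasque dga.

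\begin{definition}
The \emph{reflexive envelope} of $L$ is the connected cdgl $\Theta L=tA(L)$. The morphism $\iota\colon L\to\Theta L$ is defined by $\iota(x)=1\otimes x$.
\end{definition}

If $x\in F^nL$, then $x=t^n\cdot xt^{-n}\in t^n\widetilde U$. Hence $\iota$ takes values in $\Theta L$ and preserves the filtrations. Both $\Theta$ and $\iota$ are natural in $L$.

\begin{proof}[Proof of Theorem B]
Assertion (ii) is Proposition~\ref{dga} for $A(L)$.

For (i), recall that symmetrization is a natural isomorphism of chain complexes from the graded symmetric algebra on $L$ onto $U$ \cite[Appendix B]{Qu}. Projecting onto the linear part gives a natural chain map $e\colon U\to L$ which is the identity on $L$. Apply naturality to the free graded Lie algebra on $k$ letters, with its multigrading. This shows that $e(x_1\cdots x_k)$ is a Lie polynomial in which each $x_i$ occurs exactly once. Therefore
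$$e(F^nU)\subset F^nL,\qquad n\geq1 .$$

Fix a linear form $\lambda\colon C\to\Q$ with $\lambda(1)=1$, and define a chain map
$$\rho\colon C\otimes\widetilde U\longrightarrow L,\qquad c\otimes\sum_ku_kt^{-k}\longmapsto\lambda(c)\,e(u_0).$$
The coefficient $u_0$ of an element of $t^n\widetilde U$ lies in $F^nU$. So $\rho(C\otimes t^n\widetilde U)\subset F^nL$. Since $L$ is complete, $\rho$ extends to a natural chain map $A(L)\to L$. Its restriction to $\Theta L$ satisfies $\rho\iota=\id$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Put $L=\LL X$ and $Y=\langle\Theta L\rangle$. The space $Y$ is $\Q$-complete by Theorem B. Let $f\colon X\to Y$ be the adjoint of $\iota$. Using the reduced mapping cylinder, factor $f$ as an inclusion $X\subset Y'$ of reduced simplicial sets followed by a weak equivalence $Y'\to Y$.

Suppose that $X\subset X'\subset Y'$ and that $H_*(X')\to H_*(Y')$ is an isomorphism. Then $X'$ has a rational homology equivalence to $Y$, so it is $\Q$-good. Moreover $\iota$ factors as
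$$\LL X\longrightarrow\LL X'\longrightarrow\LL Y\xrightarrow{\ \varepsilon\ }\Theta L .$$
Since $H(\iota)$ is injective, so is $H(\LL X)\to H(\LL X')$. In general we take $X'=Y'$.

Now let $X$ be countable. Then each $F^nL/F^{n+1}L$ is countable. The algebra
$$\widetilde U/t\widetilde U=\bigoplus_nF^nU/F^{n+1}U$$
is generated by the images of these spaces, and so it is countable. Hence $A(L)/tA(L)$ is countable, and by Proposition~\ref{dga} so is $H_*(Y')$.

Choose a countable $X_0\subset Y'$ which contains $X$ and for which $H_*(X_0)\to H_*(Y')$ is onto. Given a countable $X_k$, the kernel of $H_*(X_k)\to H_*(Y')$ is countable. It therefore vanishes in some countable $X_{k+1}$ with $X_k\subset X_{k+1}\subset Y'$. The union $X'=\bigcup_kX_k$ is countable, and $H_*(X')\to H_*(Y')$ is an isomorphism.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Be} A. Berglund, \emph{Rational models for automorphisms of fiber bundles}, Doc. Math. 25 (2020).

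\bibitem{BK} A. K. Bousfield and D. M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{BFMT15} U. Buijs, Y. F\'elix, A. Murillo and D. Tanr\'e, \emph{Lie models of simplicial sets and representability of the Quillen functor}, arXiv preprint, 2015; Israel J. Math. 238 (2020).

\bibitem{BFMT20} U. Buijs, Y. F\'elix, A. Murillo and D. Tanr\'e, \emph{Lie models in topology}, Progress in Math. 335, Birkh\"auser, 2020.

\bibitem{Ca} F. Calegari, \emph{The stable homology of congruence subgroups}, Geom. Topol. 19 (2015).

\bibitem{Ch} R. Charney, \emph{On the problem of homology stability for congruence subgroups}, Comm. Algebra 12 (1984).

\bibitem{DDK} E. Dror, W. G. Dwyer and D. M. Kan, \emph{An arithmetic square for virtually nilpotent spaces}, Illinois J. Math. 21 (1977).

\bibitem{FFM24} Y. F\'elix, M. Fuentes and A. Murillo, \emph{A Lie characterization of the Bousfield--Kan $\Q$-completion and $\Q$-good spaces}, arXiv:2407.02812.

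\bibitem{GH} T. Geisser and L. Hesselholt, \emph{Bi-relative algebraic $K$-theory and topological cyclic homology}, Invent. Math. 166 (2006).

\bibitem{Go} N. Golub, \emph{Wedges, rational completion and $\Q$-bad spaces}, arXiv:2610.12255.

\bibitem{IM} S. O. Ivanov and R. Mikhailov, \emph{A finite $\Q$-bad space}, Geom. Topol. 23 (2019).

\bibitem{Iw} R. Iwasa, \emph{Homology pro stability for Tor-unital pro rings}, Homology Homotopy Appl. 22 (2020).

\bibitem{NS} Yu. P. Nesterenko and A. A. Suslin, \emph{Homology of the general linear group over a local ring, and Milnor's $K$-theory}, Izv. Akad. Nauk SSSR Ser. Mat. 53 (1989).

\bibitem{Qu} D. Quillen, \emph{Rational homotopy theory}, Ann. of Math. 90 (1969).

\bibitem{SW} A. A. Suslin and M. Wodzicki, \emph{Excision in algebraic $K$-theory}, Ann. of Math. 136 (1992).

\bibitem{Wa} J. B. Wagoner, \emph{Delooping classifying spaces in algebraic $K$-theory}, Topology 11 (1972).

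\end{thebibliography}

\end{document}
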